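\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.2cm,2.2cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\mathbf{s}}
\newcommand{\st}{\widetilde{\mathbf{s}}}
\newcommand{\pt}{\widetilde{\psi}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\KSC}{\mathrm{KSCore}}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spc}{sp}
\newtheorem{theorem}{Theorem}
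\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\textsc{The rank of Erd\H{o}s--R\'enyi random graphs\\ at the Karp--Sipser threshold}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of vertices isolated by Karp--Sipser leaf removal is a lower bound on the corank of the adjacency matrix of a graph. For the Erd\H{o}s--R\'enyi graph $\mathrm{G}[n,\lambda/n]$ with $\lambda\neq\e$, Glasgow, Kwan, Sah and Sawhney proved that the defect in this bound is bounded in probability and is equal to a number of special cycles. They left the case $\lambda=\e$ open. We show that their formula fails at $\lambda=\e$: the defect is of order $n^{1/5}$, and its limit law is that of a maximal signed area between a Brownian motion and the curve $t\mapsto t^{-2}$. The limit is the same over every field, and also describes the number of vertices of the Karp--Sipser core missed by a maximum matching. The proof extends the Brownian description of critical leaf removal, due to Budzinski, Contat and Curien, beyond the time when the leaves run out.
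\end{abstract}

\section{Introduction}

\paragraph{The Karp--Sipser bound.}
Let $\g$ be a graph with $n$ vertices and let $A(\g)$ be its adjacency matrix, with entries in a field $\F$. Deleting a leaf of $\g$ together with its neighbour does not change the corank of $A(\g)$, and lowers the matching number $\nu(\g)$ by one. If this is repeated for as long as possible, what remains is a number $i(\g)$ of isolated vertices and a graph $\KSC(\g)$ with minimum degree at least $2$, the \emph{Karp--Sipser core}. Neither depends on the order of the deletions~\cite{KS81,BG01}. It follows that
\[ \corank_{\F}A(\g)-i(\g)=\corank_{\F}A(\KSC(\g))\geq0. \]
This quantity is called the \emph{defect} of the Karp--Sipser bound. In the same way, $n-2\nu(\g)-i(\g)$ is the number of vertices missed by a maximum matching of the core. We also write $\sigma(\g)$ for the largest number of vertices that can be covered by disjoint edges and cycles. This is an upper bound on both $2\nu(\g)$ and the rank.

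\paragraph{The rank of sparse random graphs.}
Let $\mathrm{G}[n,p]$ be the binomial random graph and $\mathrm{G}(n,m)$ the uniform graph with $n$ vertices and $m$ edges. The rank of $\mathrm{G}[n,\lambda/n]$ was computed up to $o(n)$ by Bordenave, Lelarge and Salez~\cite{BLS11} over $\R$, and by van der Hofstad, M\"uller and Zhu~\cite{HMZ} over any field. Vu asked for an exact description, and Glasgow, Kwan, Sah and Sawhney~\cite{GKSS23} gave one for all values of $\lambda$ but one. Call an induced cycle \emph{special} if its length is a multiple of $4$ and every second vertex on it has degree $2$. Let $\spc(\g)$ be the number of special cycles, those which form a connected component being counted twice. They proved that for $\lambda\neq\e$ and $G=\mathrm{G}[n,\lambda/n]$, with high probability,
\begin{equation}\label{eq:GKSS}
\corank_{\R}A(G)=i(G)+\spc(\KSC(G)),
\end{equation}
and that the last term converges in distribution. Similarly, the results of Aronson, Frieze and Pittel~\cite{AFP98} and of Frieze and Pittel~\cite{FP04} show that for $\lambda\neq\e$, the core has a matching which misses a tight number of vertices.

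\paragraph{The critical regime.}
The value $\lambda=\e$ is the threshold for the core to have linear size. The authors of~\cite{GKSS23} could neither prove nor disprove~\eqref{eq:GKSS} there, and they present this case as the first direction for further research. They showed that the defect is unbounded along some sequence $p_n\sim\e/n$, and remarked that it should be at least of order $\log n$ for $p=\e/n$. Later, Budzinski and Contat~\cite{BC24} determined the law of the critical core. It has about $n^{3/5}$ vertices, of which about $n^{2/5}$ have degree larger than $2$. Their result makes the defect $O(n^{2/5})$ in probability, but does not give its order. We determine this order and the limit law.

\begin{theorem}\label{thm:main}
Let $W$ be a standard Brownian motion started from $0$, let $\vartheta=\inf\{t>0:W_t=t^{-2}\}$, and set
\[ \Xi=\left(\frac{216}{\e}\right)^{1/5}\ \sup_{s\geq\vartheta}\int_{\vartheta}^{s}\left(t^{-2}-W_t\right)\frac{\dd t}{t^3}. \]
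Then $0<\Xi<+\infty$ almost surely. For any field $\F$ and for $G=\mathrm{G}[n,\e/n]$, we have the joint convergence
\begin{equation}\label{eq:main}
\frac{1}{n^{1/5}}\begin{pmatrix}\corank_{\F}A(G)-i(G)\\ n-2\nu(G)-i(G)\\ n-\sigma(G)-i(G)\end{pmatrix}\xrightarrow[n\to\infty]{(d)}\begin{pmatrix}\Xi\\ \Xi\\ \Xi\end{pmatrix}.
\end{equation}
On the other hand $\spc(\KSC(G))/\log n$ is tight, so~\eqref{eq:GKSS} fails with high probability. All of this also holds for $G=\mathrm{G}(n,m_n)$ with $m_n=\frac{\e}{2}n+O(\sqrt n)$.
\end{theorem}

\paragraph{Ideas of the proof and structure of the paper.}
The key idea of~\cite{BCC22,BC24} is to follow leaf removal down to the scale where the fluctuations of the number of leaves are as large as its mean. After a rescaling that compensates a restoring drift, this number becomes $t^{-2}-W_t$, and the algorithm stops at time $\vartheta$. Heuristically, isolated vertices are produced at a rate proportional to $(t^{-2}-W_t)t^{-3}$, so $i(G)$ corresponds to the \emph{first local} maximum of the integral of this rate. Theorem~\ref{thm:main} says that the corank corresponds to its \emph{global} maximum. To prove this, we need to continue the algorithm through periods where the number of leaves would be negative.

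We first contract the long paths of the core. This gives an almost cubic graph with $N\approx n^{2/5}$ vertices, whose edges remember their length modulo $4$. In Section~\ref{sec:chain}, we view leaf removal on such a graph as a Markov chain on collections of small trees. To each collection we attach a polynomial, its \emph{profile}, whose slope at one end is proportional to the number of leaves. In Section~\ref{sec:fluct}, we show that the rescaled profile is almost a martingale and has Brownian fluctuations of order $\sqrt N\approx n^{1/5}$.

Section~\ref{sec:comparison} contains the main new ingredient: up to $o(\sqrt N)$, the corank is stochastically increasing in the profile. Since we can prescribe the profile almost freely, we may deform it slightly upwards or downwards, in such a way that the algorithm survives a little longer. In Section~\ref{sec:beyond}, we alternate such deformations with short runs of the algorithm, and obtain matching upper and lower bounds. We return to Erd\H{o}s--R\'enyi graphs in Section~\ref{sec:back}.

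\paragraph{Comparison with previous works.}
The results of~\cite{FP04,GKSS23} on random graphs with minimum degree $2$ assume that the average degree stays away from $2$. Proposition~\ref{prop:core} below shows that their conclusions fail when there are $v$ vertices and $v+\Theta(v^{2/3})$ edges. The central limit theorem of~\cite{GKSS24} for the rank and the matching number covers $\lambda=\e$, but it is at scale $\sqrt n$ and does not see the defect. The exponent $1/5$ also appears in~\cite{AFP98}, for a different quantity: the error of a greedy matching algorithm when $\lambda>\e$.

Several of our tools have known ancestors. Rank formulas given by a global maximum appear at first order in~\cite{BLS11,CEGHR}, and the passage from a local to a global maximum is the Maxwell construction of coding theory~\cite{MMU08}. Our comparison argument is an interpolation in the spirit of~\cite{BGT13}. The unpaired half-edges that it uses play the role of the pinning of~\cite{CEGHR,HMZ}. Those works have errors that are $o(N)$, whereas we need $o(\sqrt N)$. This is possible because we only interpolate over $O(\sqrt N)$ steps. The bipartite model, which is also left open at $\lambda=\e$ in~\cite{GKSS23}, is not treated here.

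\tableofcontents

\section{A Markov chain and its profile}\label{sec:chain}

\subsection{Definitions}

Until Section~\ref{sec:back}, we work with a field $\F$ and a finite subgroup $\Lambda$ of $\F^{\times}$ containing $-1$. Both may vary with the parameter $N$, and none of our estimates depends on them.

\paragraph{Networks.}
Let $\Tt$ be the set of the matrices
\[ \begin{pmatrix}0&\omega^{-1}\\ \omega&0\end{pmatrix}\ \text{(called \emph{odd})}\qquad\text{and}\qquad\begin{pmatrix}-\omega^{-1}&0\\0&\omega\end{pmatrix}\ \text{(called \emph{even})}, \]
where the \emph{weight} $\omega$ ranges over $\Lambda$. Let $\mathcal S$ be the group of diagonal or antidiagonal matrices with determinant $1$ and nonzero entries in $\Lambda$. The uniform law on $\Tt$ is invariant under inversion and under multiplication by $\mathcal S$ on either side. Even matrices preserve the two \emph{axes} $\{x=0\}$ and $\{y=0\}$ of $\F^2$, and odd ones exchange them.

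A \emph{network} is a finite set of vertices equipped with half-edges, some of which are paired into \emph{links}. A link from $h$ to $h'$ carries a matrix $T\in\Tt$, and we call it \emph{uniform} if $T$ is uniform. The unpaired half-edges are the \emph{ports}. A \emph{solution} assigns a value $x\in\F$ to each vertex and a value $y_h\in\F$ to each half-edge $h$. We write $z_h=(x_h,y_h)$, where $x_h$ is the value at the vertex of $h$, and we require that
\[ \text{the $y_h$ around each vertex sum to $0$},\qquad z_{h'}=Tz_h\ \text{ on each link}. \]
The \emph{nullity} $\nul\Gamma$ of a network $\Gamma$ is the dimension of the space of solutions with $z_h=0$ at every port. A graph with edge weights in $\Lambda$ is a network with only odd links, and its nullity is the corank of its weighted adjacency matrix. The sum of $x_hy'_h-y_hx'_h$ around a vertex is zero, and so is its sum over a link since $\det T=-1$. Hence any two solutions satisfy
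\begin{equation}\label{eq:green}
\sum_{h\text{ port}}\left(x_hy'_h-y_hx'_h\right)=0.
\end{equation}

\paragraph{Reductions.}
A vertex with $1$, $2$ or $3$ half-edges, all of them ports, is called respectively a \emph{leaf}, a \emph{wire} or a \emph{cubic vertex}. Two networks with the same ports are \emph{equivalent} if they have the same nullity, and if the spaces of values $(z_h)_{h\text{ port}}$ of their solutions agree after applying an element of $\mathcal S$ at each port. The following rules are read directly from the equations.
\begin{itemize}
\item[(R1)] Two links $T_1,T_2$ separated by a wire act as the single link $T_2\diag(1,-1)T_1$. Linking a wire to a port gives an equivalent network.
\item[(R2)] A leaf linked to a cubic vertex is equivalent to two leaves if the link is odd, and to a wire if it is even.
\item[(R3)] Two leaves linked together have nullity $0$ if the link is odd, and $1$ if it is even.
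\item[(R4)] If the network is a tree, changing the weights of its links gives an equivalent network. If all these links are even, it is equivalent to a single vertex.
\end{itemize}
For (R4), apply $\diag(\omega^{-1},\omega)$ at all half-edges of a vertex, going down from a root. Then note that the link $\diag(1,-1)$ merges its two endpoints.

\paragraph{States.}
A \emph{cubic tree} is a network which is a tree, and in which each vertex has three half-edges. It is \emph{big} if it has at least two vertices. By (R4), only its shape and the parities of its links matter. A \emph{piece} is a leaf, a wire or a cubic tree. A \emph{state} $\s$ is a finite collection of pieces with an even total number of ports, together with a real number $\iota$, the \emph{offset}. We pair all the ports uniformly at random, using independent uniform links, and we set
\[ Z(\s)=\iota+\text{nullity of the resulting network}. \]
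Replacing some pieces by an equivalent network does not change the law of $Z(\s)$.

\begin{lemma}\label{lem:lip}
\begin{enumerate}
\item If two states with the same offset differ by pieces having $m$ ports in total, the two variables $Z$ can be coupled so that they differ by $O(m)$. Leaving $O(m)$ uniformly chosen ports unpaired also changes $Z$ by $O(m)$.
\item Deleting $m$ wires from a state changes $Z$ by $O(\log(m+2))$ in $L^1$, for a suitable coupling.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniform pairings of two sets that differ by $m$ elements can be coupled so that they differ by $O(m)$ pairs. The two linear systems then differ by $O(m)$ unknowns and equations. For the second item, insert the wires one at a time. The $j$-th wire is linked to itself with probability at most $1/(2j-1)$. Otherwise it subdivides a link, which has no effect by (R1). Each cycle of wires has nullity at most $2$.
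\end{proof}

\subsection{The profile of a state}

For $r\in[0,1]$, we write $t=\frac{1-r}{2}$. Let $\Gamma$ be a network with $d$ ports. Independently at each port $h$, we impose $z_h=0$ with probability $r$, only $x_h=0$ with probability $t$, and only $y_h=0$ with probability $t$. Let $\kappa_\Gamma(r)$ be the expected dimension of the space of solutions under these constraints. The \emph{profiles} of $\Gamma$ and of a state $\s$ are the polynomials
\[ \varphi_\Gamma(r)=\kappa_\Gamma(r)-dt^2,\qquad\Psi_{\s}(r)=\iota+\sum_{\Gamma\text{ piece of }\s}\varphi_\Gamma(r). \]
Profiles are additive over disjoint unions, and equivalent networks have the same profile.

\begin{lemma}\label{lem:profile}
\begin{enumerate}
\item A vertex with $k\geq1$ ports has profile $\varphi_k=kt(1-t)-1+t^k+(1-t)^k$. In particular $\varphi_1=\frac14(1-r^2)$, $\varphi_2=\varphi_3=0$ and $\varphi_4=\frac18(1-r^2)^2$. The polynomials $\varphi_4,\varphi_6,\dots$ span $(1-r^2)^2\,\R[r^2]$.
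\item Attaching a cubic vertex to a port by a uniform link does not change the expected profile.
\item A state $\s$ has offset $\Psi_{\s}(1)$, and its number of leaves is $-2\Psi_{\s}'(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a single vertex, let $j$ be the number of ports where only $x_h=0$ is imposed. The dimension is $(j-1)^+$, plus $1$ if all the ports have only the constraint $y_h=0$. This gives $\varphi_k$. For even $k\geq4$, it is a polynomial of degree $k/2$ in $t(1-t)=\frac14(1-r^2)$, with no constant or linear term.

For the second item, the constraints on the two new ports induce a constraint on the third half-edge of the new vertex. It is the axis $\{x=0\}$ with probability $2t-t^2$, the axis $\{y=0\}$ with probability $t^2$, and $z=0$ otherwise. After a uniform link, this has the law of the original constraint. There is one more dimension when both new ports have the constraint $x_h=0$ only. So $\kappa$ increases by $t^2$ on average, while $d$ increases by $1$.

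Finally, a solution of a cubic tree which vanishes at all ports but one is zero. So its profile is $O(t^2)$ as $t\to0$, which gives the last item.
\end{proof}

Let $u\in(0,1]$ and let $\psi$ be a polynomial. A sequence of states $(\s_N)$, where $N\to\infty$ along some sequence of integers, is \emph{admissible at time $u$ with profile $\psi$} if:
\begin{itemize}
\item $\s_N$ contains $(u^{3/2}+o(1))N$ cubic vertices and no wire;
\item the other pieces have bounded size, and their number is $O(\sqrt N)$;
\item $N^{-1/2}\Psi_{\s_N}(r)\to\psi(ur^2)$ for all $r\in[0,1]$.
\end{itemize}
The degrees being bounded, the last convergence also holds for the coefficients. So the offset of $\s_N$ is $(\psi(u)+o(1))\sqrt N$, and its number of leaves is $(-4u\psi'(u)+o(1))\sqrt N$. Time will run downwards from $1$ to $0$. With $B$ a standard Brownian motion, we set
\[ Y(v)=\frac{\sqrt3}{4}\,B\big(v^{-1/2}-1\big),\qquad 0<v\leq1. \]
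Note that $Y$ is almost surely integrable near $0$. Here is the version of Theorem~\ref{thm:main} for networks.

\begin{theorem}\label{thm:network}
If $(\s_N)$ is admissible at time $1$ with profile $\psi$, then
\[ \frac{Z(\s_N)}{\sqrt N}\xrightarrow[N\to\infty]{(d)}\max_{0\leq u\leq1}\left(\psi(u)+\int_u^1Y(v)\,\dd v\right). \]
\end{theorem}

\subsection{The drift of the Markov chain}

Given a state with at least one leaf, we choose a leaf, reveal the port it is paired with and their link, and simplify the result using (R1)--(R3). There are four kinds of steps, according to the piece that is hit.
\begin{itemize}
\item \emph{A cubic vertex.} The number of leaves changes by a uniform sign, independent of the past. The vertex disappears or becomes a wire.
\item \emph{A wire.} The wire disappears, and the number of leaves is unchanged.
\item \emph{A leaf.} Both leaves disappear, and the offset increases by $1$ with probability $1/2$.
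\item \emph{A big tree.} Applying (R1) and (R2) outwards from the port, we obtain leaves and cubic trees. The total number of vertices in big trees decreases.
\end{itemize}
This is Karp--Sipser leaf removal, except that a whole path is crossed in one step. The remaining ports are still paired uniformly. So we get a Markov chain on states, and stopping it at any stopping time preserves the law of $Z$. We denote by $(\Ff_k)$ its filtration, and by $\Psi_k$, $H_k$, $V_k$, $X_k$ the profile and the numbers of ports, cubic vertices and leaves after $k$ steps. Note that $H_k=H_0-2k$. We write $\Delta\Psi_k=\Psi_{k+1}-\Psi_k$, and likewise for other processes.

\begin{lemma}\label{lem:drift}
If $X_k>0$, then
\[ \E\left[\Delta\Psi_k(r)\,|\,\Ff_k\right]=-\frac{r\Psi_k'(r)+r^2/2}{H_k-1}. \]
\end{lemma}

\begin{proof}
Give each port $h$ its own parameter $r_h$. Then $\kappa_\Gamma$ is affine in each $r_h$. Attaching a leaf to $h$ by a uniform link imposes a uniform axis at $h$, so on average it amounts to setting $r_h=0$. The sum over the ports of $\Gamma$ of the resulting changes in $\kappa_\Gamma$ is therefore $-r\kappa_\Gamma'(r)$. The offset plus the sum of the $\kappa_\Gamma$ is $\Psi_k+H_kt^2$, and the chosen leaf contributes $t$ to it. Since two ports disappear, the expectation is
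\[ 2t^2-t-\frac{r}{H_k-1}\,\frac{\dd}{\dd r}\left(\Psi_k+H_kt^2-t\right)=-rt-\frac{r}{H_k-1}\left(\Psi_k'-H_kt+\frac12\right), \]
which simplifies to the claimed expression.
\end{proof}

\section{Fluctuations of the Markov chain}\label{sec:fluct}

The drift in Lemma~\ref{lem:drift} is a dilation of the variable $r$. On the number of leaves, it acts as the restoring force of~\cite{BCC22,BC24}, and we remove it by a rescaling, as is done there.

\begin{proposition}\label{prop:stage}
Let $(\s_N)$ be admissible at time $u$ with profile $\psi$, and let $0<u'<u$. Run the chain from $\s_N$ until $X_k=0$ or $H_k\leq\frac{u'}{u}H_0$, and let $\s_N^+$ be the final state with its wires deleted. These states can be coupled with $(Y(v)-Y(u))_{u'\leq v\leq u}$ so that the following holds almost surely on the event
\begin{equation}\label{eq:survive}
\left\{-\psi'(v)+Y(v)-Y(u)>0\ \text{ for all }v\in[u',u]\right\}.
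\end{equation}
For $N$ large, the chain does not run out of leaves, and $(\s_N^+)$ is admissible at time $u'$ with profile
\[ \psi^+(v)=\psi(v)+\int_v^u\big(Y(w\vee u')-Y(u)\big)\,\dd w,\qquad0\leq v\leq u'. \]
\end{proposition}

Note that $\psi^+-\psi$ is affine, so $\psi^+$ is indeed a polynomial.

\begin{proof}
All estimates below are uniform in $k$ up to the time at which the chain is stopped, and $H_k$ is of order $N$ throughout. We set $v_k=uH_k/H_0$, so that $v_{k+1}=v_k(1-2/H_k)$. Let $S_k$ be the sum of the signs produced by the steps that hit a cubic vertex before time $k$.

\textsc{Rare steps.} Only $O(\sqrt N)$ steps hit a big tree, and each creates $O(1)$ pieces. A step that hits a leaf destroys two leaves, so the number of such steps is at most $X_0+O(\sqrt N)+\max_k|S_k|$. Hence the expected number of steps of these two kinds is $O(\sqrt N)$.

\textsc{Cubic vertices.} A cubic vertex is hit with probability $3V_k/(H_k-1)$. So, apart from the $O(\sqrt N)$ cubic vertices coming from big trees, the process $V_kv_k^{-3/2}$ has bounded increments and drift $O(1/N)$. By Doob's inequality, $V_k=v_k^{3/2}N+o(N)$ in probability. The number of signs used by time $k$ is thus $(u^{3/2}-v_k^{3/2})N+o(N)$. By Donsker's theorem, we have $S_k=(\beta(v_k)+o(1))\sqrt N$ in a suitable coupling, where $\beta(v)$ is a Brownian motion evaluated at time $u^{3/2}-v^{3/2}$.

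\textsc{The profile.} Let $\widehat\Psi_k(\zeta)=\Psi_k(\zeta/\sqrt{v_k})$. For $m\geq1$, the coefficient $a_m$ of $r^m$ in $\Psi_k$ is $O(N)$, and by Lemma~\ref{lem:drift} its drift is $-ma_m/(H_k-1)+O(1/N)$. The constant coefficient has no drift. Since $(v_k/v_{k+1})^{m/2}=1+m/H_k+O(N^{-2})$, each coefficient of $\widehat\Psi_k$ has drift $O(1/N)$. The martingale increment of $\widehat\Psi$ is $\Delta\Psi_k-\E[\Delta\Psi_k|\Ff_k]$, evaluated at $\zeta/\sqrt{v_{k+1}}$. Now $\Delta\Psi_k=\frac14(1-r^2)\Delta S_k$ except at rare steps, where its coefficients are bounded. By Doob's inequality again,
\[ \widehat\Psi_k(\zeta)=\widehat\Psi_0(\zeta)+\frac14\sum_{j<k}\left(1-\frac{\zeta^2}{v_{j+1}}\right)\Delta S_j+O(N^{1/4}) \]
in probability, coefficient by coefficient. Summation by parts shows that the sum, divided by $\sqrt N$, converges to the corresponding Wiener integral against $\beta$. The process $\frac14\int_v^uw^{-1}\dd\beta(w)$, where increments are taken as $w$ decreases, has independent Gaussian increments and variance
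\[ \frac1{16}\int_v^u\frac32\,w^{1/2}\,\frac{\dd w}{w^2}=\frac3{16}\left(v^{-1/2}-u^{-1/2}\right). \]
We may therefore identify it with $Y(v)-Y(u)$. After an integration by parts, we get for $\zeta^2\leq v_k$
\[ N^{-1/2}\widehat\Psi_k(\zeta)=\psi(\zeta^2)+\int_{\zeta^2}^u\big(Y(w\vee v_k)-Y(u)\big)\,\dd w+o(1). \]
By the Skorokhod representation theorem, we may assume that all the error terms tend to $0$ almost surely. Lemma~\ref{lem:profile} then gives
\[ N^{-1/2}X_k=4v_k\big(-\psi'(v_k)+Y(v_k)-Y(u)\big)+o(1). \]
On the event~\eqref{eq:survive}, this is bounded away from $0$. So the chain stops with $v_k\to u'$, and the proposition follows.
\end{proof}

We will also need a rough bound for the very end of the process.

\begin{lemma}\label{lem:rough}
The network made of $V$ cubic vertices has expected nullity $g(V)\leq C\sqrt V$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
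Add an even number of leaves, equivalent to $4\lambda\sqrt V$. This gives an admissible sequence at time $1$, with $N=V$ and profile $\lambda(1-v)$. We run the chain until there is no leaf. The final offset is at most the number of steps that hit a leaf, whose mean is $O_\lambda(\sqrt V)$. What remains is wires and $V'\leq V$ cubic vertices. By Lemma~\ref{lem:lip}, we get $g(V)\leq C_\lambda\sqrt V+\E[g(V')]$.

We fix $\lambda$ so large that~\eqref{eq:survive} has probability at least $0.99$ for $u=1$ and $u'=0.01$. By Proposition~\ref{prop:stage}, there is $V_*$ such that $\E[\sqrt{V'}]\leq\frac12\sqrt V$ for $V\geq V_*$. Let $R$ be the maximum of $g(V)/\sqrt V$ over $2\leq V\leq V_{\max}$. Either it is attained below $V_*$, or $R\leq C_\lambda+R/2$. In both cases, it is bounded independently of $V_{\max}$.
\end{proof}

\section{Comparison of profiles}\label{sec:comparison}

\subsection{Monotonicity of the nullity}

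Two admissible sequences at the same time $u$ are called \emph{compatible} if, for each $N$, the two states have the same number of leaves and the same total number of vertices.

\begin{proposition}\label{prop:compare}
Let $(\s_N)$ and $(\st_N)$ be compatible, with profiles satisfying $\psi\leq\pt$ on $[0,u]$. Then for all $x'>x$,
\[ \limsup_{N\to\infty}\left(\P\big(Z(\s_N)>x'\sqrt N\big)-\P\big(Z(\st_N)>x\sqrt N\big)\right)\leq0. \]
\end{proposition}

This is useful because the slope at $u$ is the only constraint on the new profile.

\begin{lemma}\label{lem:exist}
Let $(\s_N)$ be admissible at time $u$ with profile $\psi$, and let $\pt$ be a polynomial with $\pt'(u)=\psi'(u)$. Then there is a compatible sequence with profile $\pt$. If $\pt$ is affine, it can be chosen without big trees.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:profile}, we can write $\pt(ur^2)=c_0-4u\psi'(u)\varphi_1+\sum_kc_k\varphi_k$, with a finite sum over even $k\geq4$. We take the offset $c_0\sqrt N$ and keep the leaves of $\s_N$. For each $k$, fix a shape of cubic tree with $k$ ports. By (R4), it has profile $\varphi_k$ when all its links are even. By Lemma~\ref{lem:profile}, the profiles of all the choices of parities sum to $0$. If $c_k>0$, we take $\lfloor c_k\sqrt N\rfloor$ copies of the tree with even links. If $c_k<0$, we take $\lfloor|c_k|\sqrt N\rfloor$ copies of each of the other choices. We complete with cubic vertices.
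\end{proof}

To prove Proposition~\ref{prop:compare}, we will replace the big trees one by one. This requires knowing how the nullity changes when one tree is added.

\paragraph{Special ports.}
A port $h$ of a network $\Oo$ is \emph{special} if there is a solution, called a \emph{witness}, which vanishes at all other ports and for which $z_h$ is a nonzero vector on an axis. By~\eqref{eq:green}, every solution then has $z_h$ on this axis. In particular, the axis is unique.

Suppose that the ports of $\Oo$ are ordered, and let $\Gamma$ be a cubic tree with $d$ ports. We denote by $\Oo\circ\Gamma$ the network obtained by joining the first $d$ ports of $\Oo$ to those of $\Gamma$ by independent uniform links. A solution of $\Oo\circ\Gamma$ is \emph{exotic} if it vanishes at the remaining ports, but not at some non-special port of $\Oo$ among the first $d$. If there is no exotic solution, then
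\begin{equation}\label{eq:cavity}
\nul(\Oo\circ\Gamma)=\nul\Oo+\dim E,
\end{equation}
where $E$ is the space of solutions of $\Gamma$ under the following constraints. At a port linked to a special port, $z$ lies on the image of its axis by the link. At the other ports, $z=0$. Indeed, restriction to $\Gamma$ maps the solutions counted on the left into $E$. This map is onto thanks to the witnesses, and its kernel has dimension $\nul\Oo$. In all cases, we have $|\nul(\Oo\circ\Gamma)-\nul\Oo|=O(d)$.

\paragraph{Networks with a few ports.}
Fix $d\geq3$ and $Q\geq1$. Consider a collection of pieces of bounded size, made of $\Theta(N)$ cubic vertices and $O(\sqrt N)$ other pieces. Let $K_0\in\{2dQ,2dQ+1\}$ have the parity of its number of ports. For $0\leq i\leq Q$, set $K_i=K_0-i(d-1)\geq dQ$. We build a network $\Oo_i$ by adding $i(d-1)$ cubic vertices to the collection, leaving a uniform ordered list of $K_i$ ports unpaired, and pairing the other ports uniformly with uniform links.

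\begin{lemma}\label{lem:exotic}
There is a constant $C_d$ such that, for every cubic tree $\Gamma$ with $d$ ports,
\[ \sum_{i=0}^{Q-1}\P\left(\Oo_i\circ\Gamma\text{ has an exotic solution}\right)\leq C_d+O_Q(N^{-1/2}). \]
\end{lemma}

We postpone the proof of this lemma to Section~\ref{sec:exotic}.

\begin{proof}[Proof of Proposition~\ref{prop:compare} given Lemma~\ref{lem:exotic}]
Let $f$ be nondecreasing, with $f$, $f'$ and $f''$ bounded. It is enough to show that
\begin{equation}\label{eq:ftest}
\E\big[f(Z(\st_N)/\sqrt N)\big]-\E\big[f(Z(\s_N)/\sqrt N)\big]\geq-o(1).
\end{equation}
Passing to a subsequence, we may assume that the number of big trees of each type in either state, divided by $\sqrt N$, converges. Let $d\geq3$ bound the numbers of ports of all pieces. Let $\lambda$ be so large that both states have fewer than $L=\lfloor\lambda\sqrt N\rfloor$ big trees.

\textsc{Reduction to independent trees.} By Lemma~\ref{lem:lip} and the law of large numbers, we change $Z(\s_N)$ by $o(\sqrt N)$ in probability if we replace the big trees, and some cubic vertices, by $L$ i.i.d.\ cubic trees with the limiting frequencies. Some of these trees may be single vertices. We then grow each of the $L$ trees until it has $d$ ports, by attaching cubic vertices of the state with uniform links. Attaching one vertex amounts to conditioning a given port to be paired with a cubic vertex outside the $L$ trees. This event has probability $1-O(N^{-1/2})$, and when it fails it can be enforced by switching two links. So the whole growth changes $Z$ by $O(1)$ in $L^1$.

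We do the same with $\st_N$. We may thus assume that the two states have the same leaves and cubic vertices, and $L$ i.i.d.\ trees with $d$ ports, with respective laws $\mu$ and $\widetilde\mu$. Let $\iota,\widetilde\iota$ be the offsets. Since the growth preserves expected profiles, we have, uniformly in $r\in[0,1]$,
\begin{equation}\label{eq:gain}
\frac{\widetilde\iota-\iota}{L}+\E_{\widetilde\mu}[\kappa_\Gamma(r)]-\E_{\mu}[\kappa_\Gamma(r)]=\frac1\lambda(\pt-\psi)(ur^2)+o(1)\geq-o(1).
\end{equation}

\textsc{Interpolation.} For $0\leq\ell\leq L$, consider the state with $\ell$ trees of law $\widetilde\mu$, with $L-\ell$ trees of law $\mu$ and with offset $\iota_\ell=\iota+\ell(\widetilde\iota-\iota)/L$. Fix $Q$. For $0\leq i<Q$, let $Z_{\ell,i}$ be the offset plus the nullity when we add $i(d-1)$ cubic vertices to this state and leave $K_i-d$ uniform ports unpaired. By Lemma~\ref{lem:lip}, the variables $Z_{0,i}$ and $Z_{L,i}$ are within $O_Q(1)$ of $Z(\s_N)$ and $Z(\st_N)$.

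States $\ell$ and $\ell+1$ differ by one tree. Let $\Oo_i$ be built from the pieces that they have in common. With probability $1-O_Q(1/N)$, all the ports of the remaining tree are paired with ports of other pieces. So, up to $O_Q(1/N)$ in total variation, the variables $Z_{\ell,i}$ and $Z_{\ell+1,i}$ have the laws of $\iota_\ell+\nul(\Oo_i\circ\Gamma)$ and $\iota_{\ell+1}+\nul(\Oo_i\circ\widetilde\Gamma)$, where $\Gamma\sim\mu$ and $\widetilde\Gamma\sim\widetilde\mu$. By Taylor's formula,
\begin{multline*}
\E\left[f\Big(\frac{Z_{\ell+1,i}}{\sqrt N}\Big)\right]-\E\left[f\Big(\frac{Z_{\ell,i}}{\sqrt N}\Big)\right]\\
=\frac1{\sqrt N}\,\E\left[f'\Big(\frac{\iota_\ell+\nul\Oo_i}{\sqrt N}\Big)\Big(\frac{\widetilde\iota-\iota}{L}+\nul(\Oo_i\circ\widetilde\Gamma)-\nul(\Oo_i\circ\Gamma)\Big)\right]+O_Q\Big(\frac1N\Big).
\end{multline*}
We condition on $\Oo_i$, but not on the order of its ports, and we let $1-r$ be the proportion of special ports. Up to $O(d^2/K_i)$ in total variation, the first $d$ ports are special independently with probability $1-r$. Uniform links send their axes to independent uniform axes. Hence, in~\eqref{eq:cavity}, the conditional mean of $\dim E$ given $\Gamma$ is $\kappa_\Gamma(r)+O_d(1/Q)$, and likewise for $\widetilde\Gamma$ with the same $r$. Using~\eqref{eq:gain} and $f'\geq0$, the last display is at least
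\[ -\frac{C\|f'\|_\infty}{\sqrt N}\left(\frac1Q+\P\big(\Oo_i\circ\Gamma\text{ or }\Oo_i\circ\widetilde\Gamma\text{ has an exotic solution}\big)+o(1)\right), \]
where $C$ only depends on $d$. We sum over $\ell<L$ and average over $i<Q$. By Lemma~\ref{lem:exotic}, the left-hand side of~\eqref{eq:ftest} is at least $-O_d(\lambda\|f'\|_\infty/Q)-o(1)$. Since $Q$ is arbitrary, this concludes the proof.
\end{proof}

\subsection{Exotic solutions are rare}\label{sec:exotic}

Let $P_i$ be the probability that a given port of $\Oo_i$ is special. The idea is that exotic solutions force $P_i$ to increase with $i$, which cannot go on for long.

\begin{proof}[Proof of Lemma~\ref{lem:exotic}]
By (R4), at the cost of a factor $2^{d-3}$, we may assume that $\Gamma$ has a fixed shape and independent uniform links. Let $\mathcal X_i$ be the event that port $1$ of $\Oo_i$ is not special, and that some exotic solution is nonzero there. The ports $2,\dots,d$ are handled in the same way, so it is enough to prove
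\begin{equation}\label{eq:telescope}
P_{i+1}\geq P_i+\tfrac12\P(\mathcal X_i)-O_Q(N^{-1/2}).
\end{equation}
We write the link at port $1$ as $T=T_2\diag(1,-1)T_1$, with $T_1,T_2$ independent and uniform. We replace it by the links $T_1$ and $T_2$, separated by a new vertex with a third half-edge $h_0$. Call $\Oo'$ the resulting network, with $h_0$ as its first port. The solutions of $\Oo'$ with $y_{h_0}=0$ are those of $\Oo_i\circ\Gamma$. The network $\Oo'$ consists of $\Oo_i$ and of a binary tree with $d-1$ vertices and uniform links, whose root is $h_0$ and whose inputs are the first $d$ ports of $\Oo_i$.

If we explore $\Oo_{i+1}$ from its first port, then with probability $1-O_Q(N^{-1/2})$ we find such a tree, made of distinct cubic vertices and with all its inputs outside of it. On this event, the rest of the network has the law of $\Oo_i$. Therefore
\begin{equation}\label{eq:explore}
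\P(h_0\text{ is special in }\Oo')=P_{i+1}+O_Q(N^{-1/2}).
\end{equation}

We now propagate labels from the inputs to the root. A special input is labelled by its axis, and the other inputs have no label. A link sends an axis to its image. A vertex emits $\{x=0\}$ if it receives $\{x=0\}$ at least once, emits $\{y=0\}$ if it receives $\{y=0\}$ twice, and emits no label otherwise. By induction, each label comes with a witness. In the first case, we take the witness of one incoming label and set the other branch to zero. In the second case, we rescale the two witnesses so that they give the same value to the vertex, and we add them. Hence, if $h_0$ is labelled, it is special with that axis.

Given $\Oo_i$, the two branches below a vertex are independent, and the axes that they deliver are uniform. If they deliver a label with probabilities $a$ and $b$, the vertex emits one with probability
\[ \Big(\frac a2+\frac b2-\frac{ab}4\Big)+\frac{ab}4=\frac{a+b}2. \]
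Each input is special with probability $P_i$, so $h_0$ is labelled with probability exactly $P_i$.

Finally, suppose that $\mathcal X_i$ occurs, and choose an exotic solution with $z_1\neq0$. Given $\Oo_i\circ\Gamma$, the matrix $T_1$ is uniform. So with probability at least $1/2$, the first coordinate of $T_1z_1$ is nonzero, and then $h_0$ is special with axis $\{y=0\}$. In this case $h_0$ has no label. Indeed, the label $\{y=0\}$ would require input $1$ to be special, and the label $\{x=0\}$ is excluded by uniqueness of the axis. Thus $h_0$ is special with probability at least $P_i+\frac12\P(\mathcal X_i)$. Together with~\eqref{eq:explore}, this proves~\eqref{eq:telescope}.
\end{proof}

\section{Beyond the extinction time}\label{sec:beyond}

In this section we prove Theorem~\ref{thm:network}. We fix small $\eta,\eps\in(0,1/4)$ and a large integer $J$, and we set $\delta=(1-\eps)/J<\eps/2$. Let $u_j=1-j\delta$ for $0\leq j\leq J+1$, so that $u_J=\eps$. For $j\leq J$ and $v\in[0,u_j]$, we write
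\[ F_j(v)=\int_v^{u_j}\big(Y(w)-Y(u_j)\big)\,\dd w. \]
Let $\Gg_j$ be the event that $|F_J|<\sqrt\eps$ on $[0,\eps]$, and that $|Y(v)-Y(u_i)|<\eta$ for all $j\leq i\leq J$ and $v\in[u_{i+1},u_i]$. We have $\E[\max|F_J|]=O(\eps^{3/4})$, and $Y$ is uniformly continuous on $[\eps/2,1]$. So, for $J$ large enough,
\begin{equation}\label{eq:good}
\P(\Gg_0)\geq1-\eta-C\eps^{1/4}.
\end{equation}
Here and below, $C$ is an absolute constant, and $\eps$ is so small that $C\eps^{1/4}<1$.

\begin{proposition}\label{prop:induction}
Let $0\leq j\leq J$ and $x\in\R$. Let $(\s_N)$ be admissible at time $u_j$, with a profile $\psi$ such that $-\psi'(u_j)>\eta$. If $j=J$, assume also that $-\psi'(u_j)<3\eta$. Then, with $e_j=10\eta(u_j-\eps)$,
\begin{align}
\liminf_{N\to\infty}\P\left(\frac{Z(\s_N)}{\sqrt N}\leq x+e_j+3\sqrt\eps\right)&\geq(1-C\eps^{1/4})\,\P\Big(\Gg_j\text{ and }\max_{[0,u_j]}(\psi+F_j)<x\Big),\label{eq:upper}\\
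\liminf_{N\to\infty}\P\left(\frac{Z(\s_N)}{\sqrt N}>x-e_j\right)&\geq\P\Big(\Gg_j\text{ and }\max_{j\leq i\leq J}(\psi+F_j)(u_i)>x\Big).\label{eq:lower}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:network} given Proposition~\ref{prop:induction}]
We add to $\s_N$ an even number of leaves, equivalent to $8\eta\sqrt N$. This changes $Z$ by $O(\eta\sqrt N)$ and adds $2\eta(1-v)$ to the profile, so the proposition applies with $j=0$. The function $\psi+F_0$ is almost surely continuous on $[0,1]$. Using~\eqref{eq:good}, we conclude by letting $J\to\infty$, and then $\eps,\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
We argue by downward induction on $j$. If $\psi(u_j)>x$, then~\eqref{eq:lower} holds because $Z$ is at least the offset. So for~\eqref{eq:lower} we may assume $\psi(u_j)\leq x$, and then the index $i=j$ can be dropped from the maximum. For~\eqref{eq:upper}, we may assume that the event on the right has positive probability.

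\textsc{The case $j=J$.} The right-hand side of~\eqref{eq:lower} is zero. For~\eqref{eq:upper}, our assumption and the definition of $\Gg_J$ give $\psi<x+\sqrt\eps$ on $[0,\eps]$. So $\psi$ lies below the affine function $\pt(v)=x+\sqrt\eps-\psi'(\eps)(\eps-v)$. Lemma~\ref{lem:exist} provides compatible states with offset $(x+\sqrt\eps)\sqrt N$, made of $(\eps^{3/2}+o(1))N$ cubic vertices and at most $4\eps\sqrt N$ leaves. By Lemmas~\ref{lem:lip} and~\ref{lem:rough}, their expected nullity is $O(\eps^{3/4}\sqrt N)$. Markov's inequality and Proposition~\ref{prop:compare} then give~\eqref{eq:upper}.

\textsc{One stage of the algorithm.} Let $j<J$. Let $g$ be a continuous function on $[0,u_j]$ which is affine with slope at most $-\eta$ on $[u_{j+1},u_j]$. There is a polynomial $\pt$ such that $|\pt-g|<\eta\delta$ on $[0,u_j]$ and
\begin{equation}\label{eq:slopes}
\pt'(u_j)=\psi'(u_j),\qquad\pt'(u_{j+1})=-2\eta,\qquad\pt'<-\eta\ \text{ on }[u_{j+1},u_j].
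\end{equation}
Indeed, we can first find a $C^1$ function with these properties, by tilting $g$ slightly and modifying its slope near the two endpoints. We then approximate its derivative uniformly by a polynomial that takes the same values at $u_j$ and $u_{j+1}$.

Let $(\st_N)$ be given by Lemma~\ref{lem:exist}, and apply Proposition~\ref{prop:stage} to it between times $u_j$ and $u_{j+1}$. If $|Y(v)-Y(u_j)|<\eta$ on $[u_{j+1},u_j]$, then~\eqref{eq:survive} holds by~\eqref{eq:slopes}. In this case, we obtain an admissible sequence $(\st_N^+)$ at time $u_{j+1}$, whose profile $\pt^+$ satisfies
\begin{equation}\label{eq:next}
\eta<-(\pt^+)'(u_{j+1})<3\eta\qquad\text{and}\qquad\pt^++F_{j+1}=\pt+F_j\ \text{ on }[0,u_{j+1}].
\end{equation}
So the induction hypothesis applies to almost every such realization of $(\st_N^+)$. We take $F_{j+1}$ and $\Gg_{j+1}$ independent of this stage, as they only involve the increments of $Y$ below $u_{j+1}$. Deleting the wires changes $Z$ by $O(\log N)$ in $L^1$. Therefore, by Fatou's lemma and~\eqref{eq:next}, we get for all $y\in\R$ and $\eta'>0$
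\begin{align}
\liminf_{N\to\infty}\P\left(\frac{Z(\st_N)}{\sqrt N}\leq y+e_{j+1}+3\sqrt\eps+\eta'\right)&\geq(1-C\eps^{1/4})\,\P\Big(\Gg_j\text{ and }\max_{[0,u_{j+1}]}(\pt+F_j)<y\Big),\label{eq:upper2}\\
\liminf_{N\to\infty}\P\left(\frac{Z(\st_N)}{\sqrt N}>y-e_{j+1}-\eta'\right)&\geq\P\Big(\Gg_j\text{ and }\max_{j<i\leq J}(\pt+F_j)(u_i)>y\Big).\label{eq:lower2}
\end{align}
It remains to choose $g$, differently for the two bounds.

\textsc{Upper bound.} On $\Gg_j$, we have $|F_j|\leq3\eta\delta$ on $[u_{j+2},u_j]$. Since the event in~\eqref{eq:upper} has positive probability, it follows that $\psi<x+3\eta\delta$ on this interval. We take
\[ g(v)=x+4\eta\delta+\eta(u_j-v)\ \text{ on }[u_{j+1},u_j],\qquad g=\psi+\eta\delta\ \text{ on }[0,u_{j+2}]. \]
On $[u_{j+2},u_{j+1}]$, we let $g$ be a convex combination of $\psi+\eta\delta$ and of the constant $x+5\eta\delta$, with coefficients chosen so that $g$ is continuous. Then $g\geq\psi+\eta\delta$ everywhere, so $\pt\geq\psi$. On the event in~\eqref{eq:upper}, we have $\pt+F_j<x+2\eta\delta$ on $[0,u_{j+2}]$, and $\pt+F_j<x+9\eta\delta$ on $[u_{j+2},u_{j+1}]$. Since $e_j=e_{j+1}+10\eta\delta$, the bound~\eqref{eq:upper} follows from~\eqref{eq:upper2} with $y=x+9\eta\delta$ and $\eta'=\eta\delta/2$, together with Proposition~\ref{prop:compare}.

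\textsc{Lower bound.} We take $g=\psi-\eta\delta$ on $[0,u_{j+1}]$, and we extend it affinely to $[u_{j+1},u_j]$ with slope $-\max_{[0,u_j]}|\psi'|$. Then $\pt\leq\psi$ on $[0,u_j]$, and $\pt\geq\psi-2\eta\delta$ on $[0,u_{j+1}]$. So~\eqref{eq:lower} follows from~\eqref{eq:lower2} with $y=x-2\eta\delta$ and $\eta'=\eta\delta$, together with Proposition~\ref{prop:compare} with the roles of the two sequences exchanged.
\end{proof}

\section{From networks back to Erd\H{o}s--R\'enyi}\label{sec:back}

We will use the following form of the main result of Budzinski and Contat. We write $\alpha=(216/\e)^{1/5}$.

\begin{theorem}[{\cite[Theorem 1]{BC24}}]\label{thm:BC}
Let $G$ be as in Theorem~\ref{thm:main}, and let $D_k$ be the number of vertices of degree $k$ in $\KSC(G)$. Then
\[ \left(\frac{D_2}{n^{3/5}},\frac{D_3}{n^{2/5}},\frac{D_4}{n^{1/5}}\right)\xrightarrow[n\to\infty]{(d)}\left(\frac{2^{9/5}3^{4/5}}{\e^{3/5}}\vartheta^{-2},\ \frac{2^{16/5}3^{1/5}}{\e^{2/5}}\vartheta^{-3},\ \frac{2^{13/5}3^{3/5}}{\e^{1/5}}\vartheta^{-4}\right). \]
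This holds jointly with the convergence in distribution of $D_5$, and with high probability there is no vertex of degree $6$ or more. Given its degrees, the core is a configuration model conditioned to be simple.
\end{theorem}

In terms of $\alpha$, the limits of $D_3/n^{2/5}$, of $D_4/n^{1/5}$ and of $D_3^2/(D_2n^{1/5})$ are respectively
\begin{equation}\label{eq:constants}
\tfrac43\alpha^2\vartheta^{-3},\qquad4\alpha\vartheta^{-4},\qquad\tfrac{16}3\alpha\vartheta^{-4}.
\end{equation}
We now compute the corank of a graph with such degrees. Let $\Lambda_0$ be a finite subgroup of $\F^\times$. As before, both $\F$ and $\Lambda_0$ may vary with $N$.

\begin{proposition}\label{prop:core}
Let $G_N$ be a uniform simple graph with $D_k$ vertices of degree $k$ for $2\leq k\leq5$, where
\[ D_3=N,\qquad N^{3/2}/D_2\to a\in(0,+\infty),\qquad D_4/\sqrt N\to b\in[0,+\infty),\qquad D_5=O(1). \]
Give its edges independent uniform weights in $\Lambda_0$, and let $A_N$ be the weighted adjacency matrix. Then
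\[ \frac{\corank_{\F}A_N}{\sqrt N}\xrightarrow[N\to\infty]{(d)}\max_{0\leq u\leq1}\frac14\int_u^1\left(\sqrt3\,B\big(v^{-1/2}-1\big)-\Big(\frac{9a}8-b\Big)(1-v)\right)\dd v. \]
Moreover $\spc(G_N)/\log N$ is tight.
\end{proposition}

\begin{proof}
\textsc{The kernel.} We build the configuration model by first pairing the half-edges of the vertices of degree at least $3$. This gives the \emph{kernel}, which has $m=\frac32N+O(\sqrt N)$ edges. We then insert the vertices of degree $2$ one at a time. The $j$-th one forms an isolated loop with probability $1/(2m+2j-1)$, and otherwise subdivides a uniform edge. So the expected number of cycle components is $O(\log N)$, and each has corank at most $2$. By the martingale property of P\'olya urns, they contain on average $D_2/(2m+1)=o(D_2)$ vertices.

Let $D$ be the number of vertices inserted on kernel edges, and $n_e$ the number inserted on the edge $e$. Given $D$, the family $(n_e)$ is uniform among the families of $m$ nonnegative integers with sum $D$. It is independent of the kernel and of the cycle components.

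Since the degrees are bounded, the configuration model is simple with probability bounded away from $0$~\cite{Bol80}. So after conditioning on simplicity, the number of cycle components is still $O(\log N)$ in probability, and $D/D_2\to1$ in probability. From now on, we fix $D\sim D_2$ and we set $q=m/D\sim\frac{3a}{2\sqrt N}$. The kernel has on average $O(1)$ loops and pairs of parallel edges, and $\P(n_e\leq1)=O(q)$. So the subdivided kernel is simple with high probability, and given $D$ the conditioning changes its law by $o(1)$ in total variation. We may therefore ignore it.

\textsc{Lengths modulo $4$.} Let $\rho_e\in\{0,1,2,3\}$ be the residue of $n_e$, and let $|\rho|=\sum_e\rho_e$. If $|\rho|\equiv D\pmod4$, the probability of $\rho$ is proportional to $\binom{(D-|\rho|)/4+m-1}{m-1}$. When $|\rho|$ increases by $4$, this number is multiplied by $\exp(-4q+O(q^2))$. Let $\pi$ be the law on $\{0,1,2,3\}$ with $\pi_j$ proportional to $\e^{-qj}$, and let $\pi^*$ be the law $\pi^{\otimes m}$ conditioned on $|\rho|\equiv D\pmod4$. The density of $\rho$ with respect to $\pi^*$ is proportional to
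\[ \exp\left(O\left(q^2\,\big||\rho|-\tfrac32m\big|\right)\right). \]
This function is bounded since $q^2m=O(1)$, and it tends to $1$ in $\pi^*$-probability. So $\rho$ has law $\pi^*$ up to $o(1)$ in total variation. As $\pi_j=\frac14+O(q)$, the law $\pi^*$ has bounded density with respect to $\pi^{\otimes m}$, and its first $m-1$ coordinates are within $O(q)$ of being i.i.d.\ with law $\pi$. Changing one link changes the nullity by $O(1)$. So, to compute the corank, we may assume that all the $\rho_e$ are i.i.d.\ with law $\pi$.

\textsc{The network.} Let $\Lambda=\pm\Lambda_0$. By (R1), a path with $n_e+1$ edges acts as one link, which is odd if and only if $n_e$ is even. Its weight is a uniform element of $\Lambda_0$ times a sign, and this sign changes when $n_e$ increases by $2$. In particular, a uniform residue gives a uniform link.

Now $\pi_j=\pi_3+\frac{3-j}4q+O(q^2)$. So we may sample the residues as follows: independently, each edge is \emph{forced} to have residue $j$ with probability $\pi_j-\pi_3$, and otherwise it has a uniform residue. An edge is thus forced to be an odd link with probability $q+O(q^2)$, and an even link with probability $q/2+O(q^2)$. Note that $mq\sim\frac94a\sqrt N$.

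We reveal the forced edges. The other half-edges of the kernel are then paired uniformly, with uniform links. On average, only $O(1)$ forced edges are loops, touch another forced edge, or touch a vertex of degree at least $4$. We discard the corresponding components and the vertices of degree $5$, and we fix the parity with one cubic vertex if needed. As in Lemma~\ref{lem:lip}, this changes the nullity by $O(1)$ in probability. By (R4), a vertex of degree $4$ is equivalent to a cubic tree with one even link. We are left with $(1+o(1))N$ cubic vertices and with trees having one link. Among those trees, $(\frac98a+b+o(1))\sqrt N$ have an even link and profile $\varphi_4$, and $(\frac94a+o(1))\sqrt N$ have an odd link and profile $-\varphi_4$. By the Skorokhod representation theorem, we may assume that these estimates hold almost surely. The states are then admissible at time $1$, with profile
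\[ \psi(u)=-\frac18\Big(\frac{9a}8-b\Big)(1-u)^2, \]
and Theorem~\ref{thm:network} gives the claimed convergence.

\textsc{Special cycles.} A special cycle is either a cycle component, or comes from a cycle of the kernel whose links are all even. It is enough to bound the expected number of the latter under $\pi^{\otimes m}$, where a link is even with probability $\pi_1+\pi_3\leq\frac12$. Let $N'$ be the number of vertices of the kernel, and let $\Sigma$ be the sum of $\deg(\deg-1)$ over them. By Maclaurin's inequality, the expected number of such cycles with $k\leq N'$ edges is at most
\[ \frac1{2k}\left(\frac\Sigma2\right)^k\prod_{j=0}^{k-1}\frac{1-j/N'}{2m-1-2j}\leq\frac1{2k}\exp\left(O\Big(\frac k{\sqrt N}\Big)-\frac{k(k-1)}{8N'}\right). \]
Here we used $\Sigma/(2m-1)=2+O(N^{-1/2})$ and $2/(2m-1)\leq3/(4N')$. The sum over $k$ is $O(\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
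Give the edges of $G$ independent uniform weights in a finite subgroup $\Lambda_0$ of $\F^\times$, where both may depend on $n$. Let $A^*$ be the weighted adjacency matrix. Leaf removal preserves the corank for any nonzero weights, so $\corank A^*-i(G)$ is the corank of the weighted core. We may assume that the convergence in Theorem~\ref{thm:BC} is almost sure, and apply Proposition~\ref{prop:core} conditionally on the degrees, with $N=D_3$. This gives the claim on special cycles. Moreover, by~\eqref{eq:constants},
\[ \frac{\sqrt{3D_3}}{n^{1/5}}\to2\alpha\vartheta^{-3/2}\qquad\text{and}\qquad\frac1{n^{1/5}}\left(\frac{9D_3^2}{8D_2}-D_4\right)\to2\alpha\vartheta^{-4}. \]
So $n^{-1/5}(\corank A^*-i(G))$ converges in distribution to
\[ \frac\alpha2\max_{0\leq u\leq1}\int_u^1\left(\vartheta^{-3/2}B\big(v^{-1/2}-1\big)-\vartheta^{-4}(1-v)\right)\dd v, \]
where $B$ is independent of $\vartheta$. By the strong Markov property, we can take $B$ such that $W_t=\vartheta^{-2}-\vartheta^{1/2}B(t/\vartheta-1)$ for $t\geq\vartheta$. The change of variables $v=\vartheta^2/t^2$ then turns the last display into $\Xi$.

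We apply this with three choices of weights. Taking $\Lambda_0=\{1\}$ gives the first coordinate of~\eqref{eq:main}. Next, let $\F$ have $2^n$ elements and let $\Lambda_0=\F^\times$. Then $A^*$ is the Tutte matrix of $G$ evaluated at a random point, so it has rank $2\nu(G)$ with high probability~\cite{Lov79}. This gives the second coordinate.

For the third one, recall that a symmetric matrix of rank $k$ has a nonzero principal minor of size $k$. Expanding this minor shows that the rank is at most $\sigma(G)$, for any field and any weights. Conversely, cover $\sigma(G)$ vertices by disjoint edges and odd cycles. As a polynomial in the weights, the principal minor on these vertices contains a monomial whose coefficient is a power of $2$, up to sign. So if $\F$ has $3^n$ elements and $\Lambda_0=\F^\times$, the Schwartz--Zippel lemma shows that $A^*$ has rank $\sigma(G)$ with high probability.

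The three coordinates in~\eqref{eq:main} thus have the same limit law, and the third one is always the smallest. Hence their differences tend to $0$ in probability, which gives the joint convergence.

Finally, $\Xi$ is finite because $t^{-3}W_t$ is almost surely integrable at infinity. Given $\vartheta$, the integral over $[\vartheta,\vartheta+h]$ in the definition of $\Xi$ is Gaussian, with mean $O(h^2)$ and standard deviation of order $h^{3/2}$. So it is positive with a probability that tends to $1/2$ as $h\to0$. By Blumenthal's zero-one law, it is almost surely positive for some $h>0$, and $\Xi>0$.
\end{proof}

\end{document}
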